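\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The Hopcroft--Kerr algorithm is not optimal]{The Hopcroft--Kerr algorithm is not optimal for $3\times 2\times n$ matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
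In 1971, Hopcroft and Kerr multiplied a $3\times 2$ matrix by a $2\times n$ matrix with $5n$ bilinear multiplications. We prove that this is not optimal for large $n$, over any field. Over every field with at least three elements, $5n-\lfloor n/14\rfloor$ multiplications suffice for all $n\ge 3$. In particular, the matrix multiplication tensor $\langle 3,2,14\rangle$ has rank at most $69$. The algorithm glues copies of Strassen's algorithm along the Pappus configuration.
\end{abstract}

\maketitle

\section{Introduction}

The rank of matrix multiplication is unknown even when two of the three dimensions are very small. Let $\K$ be a field, and write $\langle l,m,n\rangle$ for the tensor of the product of an $l\times m$ matrix with an $m\times n$ matrix over $\K$. Soon after Strassen showed that $\rk\langle 2,2,2\rangle\le 7$ in \cite{Str69}, Hopcroft and Kerr \cite{HK71} extended his algorithm to rectangular products of inner dimension two. For $l,n\ge 3$, their construction gives
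\begin{equation}\label{eq:HK}
  \rk\langle l,2,n\rangle\le \left\lceil \frac{3ln+\max\{l,n\}}{2}\right\rceil
\end{equation}
over every field. We are concerned with $l=3$, and we abbreviate
\[
  R(n):=\rk\langle 3,2,n\rangle .
\]
Here \eqref{eq:HK} reads $R(n)\le 5n$, that is, five multiplications per column instead of the obvious six.

Whether $R(n)=5n$ for all $n\ge 3$ has been open since then. The known evidence pointed towards equality. It holds for $n=3,4,5$ \cite{Yan26,TPSR26}, and for every $l\ge 4$ the corresponding inequality $\rk\langle l,2,n\rangle\ge (l+2)n$ is a theorem of Yang \cite{Yan26}.

\subsection{Main results}
We answer the question in the negative. Our first result saves one multiplication for every fourteen columns.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:alln}]\label{thm:intro}
Let $\K$ have at least three elements. Then $R(14)\le 69$. More generally,
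\[
  R(n)\le 5n-\lfloor n/14\rfloor\qquad\text{for all } n\ge 3 .
\]
\end{theorem}

The construction uses a configuration of points and lines that does not exist over $\F_2$, which is the field over which Hopcroft and Kerr proved their optimality results. A larger construction covers this case too.

\begin{theorem}[Theorem~\ref{thm:F2}]
Over $\F_2$, we have $R(n)\le (5-\tfrac1{71})\,n+O(1)$.
\end{theorem}

Thus, over every field, the Hopcroft--Kerr bound for $\langle 3,2,n\rangle$ is attained for only finitely many $n$, and Yang's inequality does not extend to $l=3$. We do not determine $R(n)$. Together with the lower bound of \cite{Yan26}, our result places $\lim R(n)/n$ between $24/5$ and $69/14$ when $\K\neq\F_2$.

\subsection{Techniques}
We treat linear combinations of the three rows of the first matrix as points of the projective plane. One copy of Strassen's algorithm then occupies three collinear points. It spends two multiplications at each of the points and a seventh on the line. The two multiplications at a point depend linearly on a single combination of the columns of the second matrix. Copies that meet at a point can therefore share work whenever their column combinations at that point are linearly dependent.

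We take the column combinations to be formal symbols, one for each incident point--line pair. They must sum to zero along each line, as Strassen's algorithm requires. We also make them sum to zero around each point, which saves two multiplications there. These two families of relations have the same total sum, so one relation is redundant and the algorithm gains one column. This extra column is the source of the improvement.

It remains to make sure that \emph{all} entries of the product are obtained. The obstruction is a space of weightings of the incident pairs, described in Section~\ref{sec:systems}. For the Pappus configuration, a weighting that vanishes at the vertices of a certain triangle vanishes everywhere. This lets us remove the obstruction by joining two copies of the configuration, which we do in Section~\ref{sec:pappus}. No computer calculation is needed.

\subsection{Related work}
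Hopcroft and Kerr \cite{HK71} proved over $\F_2$ that their algorithms are optimal for $\langle 2,2,n\rangle$ and for $\langle 3,2,3\rangle$. Ja'Ja' and Takche \cite{JT85} showed that $R(n)\ge 105n/23$ over $\F_2$, and Bl\"aser \cite{Bla99} gave lower bounds for rectangular formats over arbitrary fields. Recently, Yang \cite{Yan26} proved $R(n)\ge 24n/5$. Tsyganov, Parkina, Samsonov and Rakhuba \cite{TPSR26} improved this by one when $5$ divides $n$, and deduced $R(5)=25$.

The bound \eqref{eq:HK} was already known not to be tight for some larger $l$. Brockett and Dobkin \cite{BD76} showed that $\rk\langle n,2,n\rangle=n^2+o(n^2)$, and a computer search found an algorithm for $\langle 4,2,5\rangle$ with $32$ multiplications instead of $33$ \cite{Nov25}. We know of no earlier improvement for $l=3$ and any value of $n$.

The idea of overlapping copies of a seven-multiplication algorithm so that they share products is due to Hopcroft and Kerr; Appendix~\ref{app} expresses it in our language. We use Strassen's algorithm in a form with a cyclic symmetry of order three, which is well known, see for instance \cite{CILO19}. The rank computation in Lemma~\ref{lem:F2} is a variant of the formality of hyperplane arrangements in the sense of Falk and Randell \cite{FR87}. What we add is the sharing of products among three or more copies through a linear relation, and the use of an incidence configuration to turn this into a net saving.

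\subsection{Model of computation}
We count multiplications in bilinear algorithms. A \emph{product} is a linear form in the entries of the first matrix times a linear form in the entries of the second. The rank is the least number of products whose $\K$-span contains every entry of the result. Such algorithms remain valid when the entries lie in a noncommutative $\K$-algebra. The rank of $\langle l,m,n\rangle$ is invariant under permutations of $l,m,n$ (see \cite[Chapter 14]{BCS97}), so our bounds also hold for $\langle 2,3,n\rangle$ and the other permuted formats.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Points of the projective plane $\PP^2$ are represented by nonzero vectors $p\in\K^3$, and lines by nonzero linear forms $\ell\in(\K^3)^*$. Let $\alpha_1,\alpha_2$ be the coordinate functions on $\K^2$, and put $\alpha_3=-\alpha_1-\alpha_2$. Indices of the $\alpha_i$ are read modulo $3$. For $x,y\in\K^2$, let
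\[
  [x,y]=\alpha_1(x)\alpha_2(y)-\alpha_2(x)\alpha_1(y).
\]
Since the three forms sum to zero, we have
\begin{equation}\label{eq:bracket}
  [x,y]=\alpha_{i+1}(x)\alpha_{i+2}(y)-\alpha_{i+2}(x)\alpha_{i+1}(y)\qquad (i=1,2,3).
\end{equation}

\subsection{Matrix multiplication}
Let $V$ be a vector space of dimension $n$. We regard the two input matrices as linear maps $X\colon\K^3\to\K^2$ and $Y\colon V\to\K^2$. For $p\in\K^3$ and $\eta\in V$, define a bilinear form in $(X,Y)$ by
\[
  \mu(p\otimes\eta)=[Xp,Y\eta],
\]
and extend $\mu$ linearly to $\K^3\otimes V$. The bracket is nondegenerate. So, after an invertible linear change of the entries of $Y$, the image of $\mu$ is the span of the entries of the product of a $3\times2$ matrix and a $2\times n$ matrix. Hence $R(n)$ is the least number of products whose span contains $\mu(\K^3\otimes V)$.

Setting columns to zero, and splitting the columns into two groups, gives
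\begin{equation}\label{eq:subadd}
  R(n)\le R(n+n')\le R(n)+R(n').
\end{equation}

\subsection{Strassen's algorithm}

\begin{lemma}[Strassen \cite{Str69}]\label{lem:strassen}
Let $x_1,x_2,x_3,y_1,y_2,y_3\in\K^2$ satisfy $x_1+x_2+x_3=0$ and $y_1+y_2+y_3=0$. For $i=1,2,3$, put
\[
  m_i^+=\alpha_{i+1}(x_i)\,\alpha_{i+2}(y_i),\qquad
  m_i^-=\alpha_{i+2}(x_i)\,\alpha_{i+1}(y_i),
\]
and put
\[
  m_0=\bigl(\alpha_1(x_2)-\alpha_2(x_1)\bigr)\bigl(\alpha_1(y_2)-\alpha_2(y_1)\bigr).
\]
Then each $[x_i,y_j]$ is a fixed integer linear combination of these seven products.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, $[x_i,y_i]=m_i^+-m_i^-$. Write $x_{ij}=\alpha_i(x_j)$ and $y_{ij}=\alpha_i(y_j)$. Then
\begin{align*}
  m_1^+&=-x_{21}(y_{11}+y_{21}), & m_3^+&=(x_{11}+x_{12})(y_{21}+y_{22}),\\
  m_2^+&=-(x_{12}+x_{22})y_{12}, & m_0&=(x_{12}-x_{21})(y_{12}-y_{21}).
\end{align*}
The sum of these four products is
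\[
  (x_{11}y_{21}-x_{21}y_{11})+(x_{12}y_{22}-x_{22}y_{12})+(x_{11}y_{22}-x_{21}y_{12}),
\]
which equals $[x_1,y_1]+[x_2,y_2]+[x_1,y_2]$. This yields $[x_1,y_2]$. Expanding $[x_3,y_3]=[x_1+x_2,y_1+y_2]$ then yields $[x_2,y_1]$, and the remaining brackets follow by bilinearity.
\end{proof}

\section{Algorithms from point--line configurations}\label{sec:systems}

In this section, we describe how to assemble copies of Lemma~\ref{lem:strassen} into an algorithm, and we give a linear-algebraic test for its correctness.

\begin{defi}
A \emph{triple} is an ordered list $t=(p_1,p_2,p_3)$ of three distinct collinear points of $\PP^2$. We write $\ell_t$ for a fixed equation of their line. A \emph{site} is a pair consisting of a point and a position in $\{1,2,3\}$. The sites of $t$ are $(p_1,1)$, $(p_2,2)$ and $(p_3,3)$, and we write $s\in t$ if $s$ is one of them.

A \emph{block} on $V$ is a triple $t$ together with vectors $\eta_s\in V$, for $s\in t$, whose sum is zero. A \emph{system} on $V$ is a finite family of blocks.
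\end{defi}

\begin{defi}
Let $\cS$ be a system on $V$. For a site $s$, let $H_s\subseteq V$ be the span of the vectors $\eta_s$ of all blocks of $\cS$ that contain $s$. The \emph{cost} of $\cS$ is
\[
  \cost(\cS)=|\cS|+2\sum_s\dim H_s .
\]
The \emph{obstruction space} $Z(\cS)$ consists of all $\Psi\in\Hom(V,(\K^3)^*)$ such that
\[
  \Psi(\eta_s)\in\K\ell_t\quad\text{for every block } (t,(\eta_s)_{s\in t}) \text{ of } \cS\text{ and every } s\in t .
\]
\end{defi}

\begin{prop}\label{prop:cost}
Let $\cS$ be a system on $V$ with $Z(\cS)=0$. Then $R(n)\le\cost(\cS)$ for every $n\le\dim V$.
\end{prop}

\begin{proof}
For each site $s=(p,i)$, fix a vector representing $p$ and a basis of $H_s$. For each vector $\eta$ of this basis, compute the two products
\begin{equation}\label{eq:siteproducts}
  \alpha_{i+1}(Xp)\,\alpha_{i+2}(Y\eta)\qquad\text{and}\qquad\alpha_{i+2}(Xp)\,\alpha_{i+1}(Y\eta).
\end{equation}
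By linearity, the span of these products contains the expressions \eqref{eq:siteproducts} for every representative of $p$ and every $\eta\in H_s$.

Now consider a block with triple $t$ and vectors $\eta_1,\eta_2,\eta_3$. Its points are distinct and collinear, so they have representatives with $p_1+p_2+p_3=0$. Apply Lemma~\ref{lem:strassen} with $x_i=Xp_i$ and $y_i=Y\eta_i$. The six products $m_i^\pm$ are of the form \eqref{eq:siteproducts}, so only $m_0$ has to be added. Doing this for every block, we use $\cost(\cS)$ products in total.

By Lemma~\ref{lem:strassen}, the span of these products contains $\mu(U)$, where $U\subseteq\K^3\otimes V$ is the sum over all blocks of the spaces
\[
  \ker(\ell_t)\otimes\operatorname{span}(\eta_1,\eta_2,\eta_3).
\]
Under the identification $(\K^3\otimes V)^*=\Hom(V,(\K^3)^*)$, the annihilator of $U$ is $Z(\cS)$. Hence $U=\K^3\otimes V$, and $R(\dim V)\le\cost(\cS)$. Smaller values of $n$ are covered by \eqref{eq:subadd}.
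\end{proof}

We will make obstruction spaces vanish by passing to quotients. For a subspace $V'\subseteq V$, let $\cS/V'$ be the system on $V/V'$ obtained by reducing all vectors modulo $V'$ and discarding the blocks whose three vectors become zero. A discarded block imposes no condition on a map that kills $V'$, so
\begin{equation}\label{eq:quotient}
  Z(\cS/V')\cong\{\Psi\in Z(\cS)\mid \Psi(V')=0\}.
\end{equation}

Next, we attach a system to any configuration of triples.

\begin{defi}\label{def:universal}
Let $\cD$ be a nonempty finite set of triples. A \emph{flag} of $\cD$ is a pair $(t,s)$ with $t\in\cD$ and $s\in t$. Let $V(\cD)$ be the vector space generated by symbols $\eta_{t,s}$, one for each flag, subject to the relations
\begin{equation}\label{eq:relations}
  \sum_{s\in t}\eta_{t,s}=0\quad\text{for each } t,\qquad\qquad
  \sum_{t\ni s}\eta_{t,s}=0\quad\text{for each } s .
\end{equation}
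The system $\cS(\cD)$ on $V(\cD)$ has one block $(t,(\eta_{t,s})_{s\in t})$ for each $t\in\cD$.

For a site $s$ of $\cD$, let $\widehat H_s$ be the space generated by the symbols $\eta_{t,s}$ with $t\ni s$, subject only to the relation that their sum is zero. It maps onto $H_s$, and we use it to bound costs.
\end{defi}

\begin{lemma}\label{lem:universal}
Suppose that $\cD$ has $L$ triples and $P$ sites.
\begin{enumerate}[(a)]
  \item We have $\dim V(\cD)\ge 2L-P+1$ and $\sum_s\dim\widehat H_s=3L-P$.
  \item The formula $\Psi(\eta_{t,s})=w_{t,s}\ell_t$ identifies $Z(\cS(\cD))$ with the space of arrays $w=(w_{t,s})$ of scalars, indexed by the flags, that satisfy
  \begin{equation}\label{eq:weights}
    \sum_{s\in t}w_{t,s}=0\quad\text{for each } t,\qquad\qquad
    \sum_{t\ni s}w_{t,s}\,\ell_t=0\quad\text{for each } s .
  \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
There are $3L$ generators and $L+P$ relations in \eqref{eq:relations}. The relations of the first kind add up to the sum of all generators, and so do those of the second kind. So the relations span a space of dimension at most $L+P-1$, which gives the first claim of (a). The second claim holds because each flag belongs to exactly one site.

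For (b), a map $\Psi$ lies in the obstruction space if and only if it sends each $\eta_{t,s}$ to a multiple $w_{t,s}\ell_t$ of $\ell_t$. Such an assignment defines a linear map on $V(\cD)$ if and only if it respects \eqref{eq:relations}, and this is the condition \eqref{eq:weights}.
\end{proof}

\section{Fourteen columns with 69 multiplications}\label{sec:pappus}

In this section, we prove Theorem~\ref{thm:intro}. We assume that $\K$ has at least three elements, and we fix $u\in\K\setminus\{0,1\}$.

\subsection{The Pappus configuration}
Consider the nine points
\[
\begin{array}{lll}
  a_0=(1,0,0), & b_0=(0,1,0), & c_0=(1,1,0),\\[2pt]
  a_1=(1,u,1-u), & b_1=(1,u,u(1-u)), & c_1=(0,0,1),\\[2pt]
  a_2=(0,1,-u), & b_2=(1,0,1), & c_2=(1,1,1-u).
\end{array}
\]
Whenever $i+j+k\equiv0\pmod 3$, the points $a_i,b_j,c_k$ are collinear, and we put $t_{ij}=(a_i,b_j,c_k)$. In coordinates $(x,y,z)$, the lines are as follows.
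\[
\begin{array}{l|l@{\qquad}l|l}
  t_{00}=(a_0,b_0,c_0) & z=0       & t_{12}=(a_1,b_2,c_0) & z=x-y\\
  t_{01}=(a_0,b_1,c_2) & z=(1-u)y  & t_{20}=(a_2,b_0,c_1) & x=0\\
  t_{02}=(a_0,b_2,c_1) & y=0       & t_{21}=(a_2,b_1,c_0) & z=ux-uy\\
  t_{10}=(a_1,b_0,c_2) & z=(1-u)x  & t_{22}=(a_2,b_2,c_2) & z=x-uy\\
  t_{11}=(a_1,b_1,c_1) & y=ux      & &
\end{array}
\]
Since $u\neq0,1$, the nine points are distinct and so are the nine lines. Let $\cD$ be the set of these nine triples. Each point always occurs in the same position, so we identify the sites of $\cD$ with the nine points. Each of them lies in exactly three triples.

Write $V_0=V(\cD)$, and let $Z_0$ be the space of solutions of \eqref{eq:weights}. By Lemma~\ref{lem:universal} and Definition~\ref{def:universal},
\[
  \dim V_0\ge 10\qquad\text{and}\qquad\dim\widehat H_s=2\quad\text{for every site } s.
\]
We say that $w\in Z_0$ \emph{vanishes at} $s$ if $w_{t,s}=0$ for all three triples $t\ni s$.

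\begin{lemma}\label{lem:propagate}
Let $w\in Z_0$.
\begin{enumerate}[(a)]
  \item If $w_{t,s}=0$ for one triple $t\ni s$, then $w$ vanishes at $s$.
  \item If $w$ vanishes at $a_0$, at $b_0$, and at one of $c_1$ and $a_1$, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two of the three forms $\ell_t$ with $t\ni s$ are linearly independent. So (a) follows from the second equation in \eqref{eq:weights}.

By (a) and the first equation in \eqref{eq:weights}, if $w$ vanishes at two points of a triple, then it vanishes at the third. Suppose that $w$ vanishes at $a_0,b_0,c_1$. The triples $t_{00},t_{02},t_{20}$ show that it vanishes at $c_0,b_2,a_2$. The triples $t_{22},t_{21},t_{12}$ then show that it vanishes at $c_2,b_1,a_1$, so $w=0$. If instead $w$ vanishes at $a_0,b_0,a_1$, then $t_{00},t_{12},t_{02}$ show in turn that it vanishes at $c_0,b_2,c_1$, and the first case applies.
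\end{proof}

\subsection{Joining two copies}

\begin{theorem}\label{thm:main}
If $\K$ has at least three elements, then
\[
  R(14)\le69,\qquad R(15)\le74,\qquad R(16)\le79 .
\]
\end{theorem}

\begin{proof}
Let $V=V_0\otimes\K^2$, so that $\dim V\ge20$. Put
\[
  d_1=(1,0),\qquad d_2=(0,1),\qquad d_3=(-1,-1).
\]
Any two of these vectors form a basis of $\K^2$, and their sum is zero. For $t\in\cD$ and $d\in\K^2$, let $t\otimes d$ denote the block on $V$ with triple $t$ and vectors $\eta_{t,s}\otimes d$. Let $\cS$ be the system with the $18$ blocks
\[
  t\otimes d_1,\quad t\otimes d_2\quad (t\ne t_{20}),\qquad\qquad t_{20}\otimes d_1,\quad t_{20}\otimes d_3 .
\]
At each of the nine sites, the space $H_s$ of $\cS$ is a quotient of the four-dimensional space $\widehat H_s\otimes\K^2$.

Let $\Psi\in Z(\cS)$. Every triple occurs with a basis of $\K^2$, so $\Psi(\eta_{t,s}\otimes d)\in\K\ell_t$ for all flags and all $d\in\K^2$. By Lemma~\ref{lem:universal}(b), there are therefore $w^1,w^2,w^3\in Z_0$ with
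\begin{equation}\label{eq:three}
  \Psi(\eta_{t,s}\otimes d_i)=w^i_{t,s}\,\ell_t\qquad\text{and}\qquad w^1+w^2+w^3=0 .
\end{equation}
If $w^1=w^2=0$, then $\Psi=0$. We now treat the three bounds in turn.

\smallskip
\emph{Fourteen columns.} The triples $t_{00},t_{02},t_{20}$ are the sides of a triangle with vertices $a_0,b_0,c_1$. Let $V'$ be the span of the vectors of the three blocks
\[
  t_{00}\otimes d_1,\qquad t_{02}\otimes d_2,\qquad t_{20}\otimes d_3 .
\]
The vectors of one block span a space of dimension at most two, so $\dim V/V'\ge14$.

The system $\cS/V'$ has at most $15$ blocks. At each of $a_0,b_0,c_1$, two linearly independent elements of $\widehat H_s\otimes\K^2$ map to zero in $V/V'$. At each of $c_0,b_2,a_2$, one nonzero element does. Hence
\[
  \cost(\cS/V')\le 15+2\,(3\cdot2+3\cdot3+3\cdot4)=69 .
\]

Suppose that $\Psi\in Z(\cS)$ kills $V'$. By \eqref{eq:three} and Lemma~\ref{lem:propagate}(a), the array $w^1$ vanishes at $a_0$ and $b_0$, the array $w^2$ vanishes at $a_0$ and $c_1$, and the array $w^3$ vanishes at $b_0$ and $c_1$. So two of the three arrays vanish at each vertex. Their sum is zero, so all three vanish at $a_0,b_0,c_1$. Lemma~\ref{lem:propagate}(b) gives $\Psi=0$. By \eqref{eq:quotient} we have $Z(\cS/V')=0$, and Proposition~\ref{prop:cost} yields $R(14)\le69$.

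\smallskip
\emph{Fifteen columns.} Let $V''$ be the span of the vectors of $t_{00}\otimes d_1$ and $t_{00}\otimes d_2$. Then $\dim V/V''\ge16$. The system $\cS/V''$ has at most $16$ blocks, and its spaces $H_s$ have dimension at most two at $a_0,b_0,c_0$. Hence
\[
  \cost(\cS/V'')\le16+2\,(3\cdot 2+6\cdot 4)=76 .
\]
If $\Psi\in Z(\cS)$ kills $V''$, then $w^1$ and $w^2$ both vanish at $a_0$ and $b_0$.

We now divide out, in addition, the vector
\[
  v=\eta_{t_{02},c_1}\otimes d_1+\eta_{t_{20},c_1}\otimes d_2 .
\]
It is the image of a nonzero element of $\widehat H_{c_1}\otimes\K^2$. So we obtain a system of cost at most $74$ on a space of dimension at least $15$. The condition $\Psi(v)=0$ reads
\[
  w^1_{t_{02},c_1}\,\ell_{t_{02}}+w^2_{t_{20},c_1}\,\ell_{t_{20}}=0 .
\]
The two forms are linearly independent, so both coefficients are zero. By Lemma~\ref{lem:propagate}, the arrays $w^1$ and $w^2$ vanish at $c_1$, and hence are zero. Proposition~\ref{prop:cost} yields $R(15)\le74$.

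\smallskip
\emph{Sixteen columns.} We add one block to $\cS/V''$. Its triple is $t_{11}=(a_1,b_1,c_1)$, and its vectors are the classes of
\[
  \eta_{a_1}=\eta_{t_{10},a_1}\otimes d_1,\qquad
  \eta_{c_1}=\eta_{t_{02},c_1}\otimes d_2,\qquad
  \eta_{b_1}=-\eta_{a_1}-\eta_{c_1}.
\]
The spaces $H_{a_1}$ and $H_{c_1}$ are unchanged, and the dimension of $H_{b_1}$ grows by at most one. So the new cost is at most $76+1+2=79$. The new block imposes the conditions
\[
  w^1_{t_{10},a_1}\,\ell_{t_{10}}\in\K\ell_{t_{11}}\qquad\text{and}\qquad
  w^2_{t_{02},c_1}\,\ell_{t_{02}}\in\K\ell_{t_{11}},
\]
which force both coefficients to be zero. So $w^1$ vanishes at $a_0,b_0,a_1$, and $w^2$ vanishes at $a_0,b_0,c_1$. Both are zero by Lemma~\ref{lem:propagate}(b), and Proposition~\ref{prop:cost} yields $R(16)\le79$.
\end{proof}

\begin{cor}\label{cor:alln}
If $\K$ has at least three elements, then $R(n)\le5n-\lfloor n/14\rfloor$ for all $n\ge3$.
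\end{cor}

\begin{proof}
Write $n=14q+j$ with $0\le j<14$. If $j=0$ or $j\ge3$, then \eqref{eq:subadd}, Theorem~\ref{thm:main} and the Hopcroft--Kerr bound \eqref{eq:HK} give $R(n)\le69q+5j=5n-q$. If $j\in\{1,2\}$, then $q\ge1$ and
\[
  R(n)\le 69(q-1)+R(14+j)\le 69(q-1)+5(14+j)-1=5n-q .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:count}
Consider a system with $L$ blocks and $\sum_s\dim H_s=\nu$. The space $U$ in the proof of Proposition~\ref{prop:cost} is spanned by the spaces $p\otimes H_{(p,i)}$ together with one more element for each block. So the system computes at most $\nu+L$ independent entries with $2\nu+L$ products. To use fewer than five products for every three entries, one needs $L>\nu/2$. The system for fourteen columns has $L=15$ and $\nu=27$. Since $27+15=3\cdot14$, its space $V/V'$ has dimension exactly $14$.
\end{remark}

\section{The field with two elements}\label{sec:F2}

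In this section, $\K=\F_2$. The plane now has only seven points, so we use each line several times, with its points in different orders. Let $\cD$ consist of all six orderings of the three points on each of the six lines
\[
  x,\quad y,\quad z,\quad x+y,\quad x+z,\quad y+z .
\]
Every point lies on at least two of these lines, and it occurs in every position on each of them. Thus $\cD$ has $36$ triples, $21$ sites and $108$ flags. Lemma~\ref{lem:universal}(a) gives
\begin{equation}\label{eq:F2counts}
  \dim V(\cD)\ge52\qquad\text{and}\qquad\sum_s\dim\widehat H_s=87 .
\end{equation}
We first compute the obstruction space.

\begin{lemma}\label{lem:F2}
There is a set $I$ of $33$ flags of $\cD$ with the following properties.
\begin{enumerate}[(a)]
  \item A solution of \eqref{eq:weights} whose coordinates in $I$ are zero is itself zero.
  \item For each site $s$, the elements $\eta_{t,s}$ with $(t,s)\in I$ are linearly independent in $\widehat H_s$.
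\end{enumerate}
\end{lemma}

\begin{proof}
At each site, the forms $\ell_t$ span a two-dimensional space. So the arrays that satisfy the second family of equations in \eqref{eq:weights} form a space $E$ of dimension $108-2\cdot21=66$. The solution space $Z$ of \eqref{eq:weights} is the kernel of
\[
  \sigma\colon E\to\K^{\cD},\qquad w\mapsto\Bigl(\sum_{s\in t}w_{t,s}\Bigr)_{t\in\cD}.
\]
A function $\varphi\colon\cD\to\K$ annihilates the image of $\sigma$ if and only if, at each site $s$, the values $\varphi(t)$ with $t\ni s$ satisfy every linear relation that holds among the forms $\ell_t$ with $t\ni s$.

Let $\varphi$ be such a function. Two orderings of one line that differ by a transposition share a site, so $\varphi$ takes the same value on them. Hence $\varphi(t)$ depends only on $\ell_t$. The lines $x$, $y$ and $x+y$ are concurrent, so $\varphi(x+y)=\varphi(x)+\varphi(y)$, and likewise for $x+z$ and $y+z$. Therefore $\varphi(t)=\ell_t(v)$ for some $v\in\K^3$. Conversely, all functions of this form annihilate the image. So $\sigma$ has rank $36-3=33$, and $\dim Z=33$.

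Choose a set $I$ of $33$ flags for which the coordinate projection $Z\to\K^I$ is an isomorphism. This gives (a). The coordinates at any one site satisfy a nontrivial linear relation on $Z$, by \eqref{eq:weights}. So $I$ omits at least one flag at every site, which gives (b).
\end{proof}

\begin{theorem}\label{thm:F2}
Over $\F_2$, we have $R(5964)\le29736=5\cdot5964-84$. Consequently, $R(n)\le(5-\frac1{71})\,n+O(1)$.
\end{theorem}

\begin{proof}
The group $G=\GL_3(\F_2)$ has order $168$. For each $g\in G$, take a copy of $\cS(\cD)$ in which all points and lines are moved by $g$. Let $\cS$ be the union of these systems, on the direct sum $V$ of $168$ copies of $V(\cD)$. Its obstruction space is the direct sum of the obstruction spaces of the copies. Each of its spaces $H_s$ is a quotient of a direct sum of spaces $\widehat H_{s'}$, one from each copy. By \eqref{eq:F2counts}, these direct sums have total dimension $168\cdot87$.

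In each copy, call the flags that come from $I$ \emph{marked}. The group $G$ acts transitively on the $21$ incident point--line pairs of the plane, with stabilizers of order $8$. Let $s=(p,i)$ be a site, and let $N_i$ be the number of flags in $I$ whose site has position $i$. Then each of the three lines through $p$ is the line of exactly $8N_i$ marked flags at $s$. So we can split the marked flags at $s$ into pairs whose two members have different lines, using $4N_i$ pairs for each choice of two lines. Over all sites, this gives $168\cdot33/2=2772$ pairs.

Let $V'\subseteq V$ be spanned by the sums $\eta+\eta'$, where $\eta$ and $\eta'$ are the vectors of the two flags in a pair. Then
\[
  \dim V/V'\ge168\cdot52-2772=5964 .
\]
By Lemma~\ref{lem:F2}(b), the sums that belong to one site are linearly independent in the corresponding direct sum of the spaces $\widehat H_{s'}$. Hence
\[
  \cost(\cS/V')\le168\cdot36+2\,(168\cdot87-2772)=29736 .
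\]

Suppose that $\Psi\in Z(\cS)$ kills $V'$. For a pair of flags with lines $\ell\neq\ell'$ and coordinates $w,w'$, we get $w\ell+w'\ell'=0$, and so $w=w'=0$. Thus all marked coordinates of $\Psi$ are zero, and $\Psi=0$ by Lemma~\ref{lem:F2}(a). The first claim now follows from \eqref{eq:quotient} and Proposition~\ref{prop:cost}. The second follows from \eqref{eq:subadd}, because $5964=71\cdot84$.
\end{proof}

\begin{remark}
We have not tried to optimize the constant $1/71$, and we do not claim that $1/14$ is best possible. For $\K\ne\F_2$, the least $n\ge3$ with $R(n)<5n$ is at most $14$ by Theorem~\ref{thm:main}, and it is at least $6$ by \cite{Yan26,TPSR26}. Its value remains open, as does that of $\lim R(n)/n$.
\end{remark}

\appendix

\section{Examples}\label{app}

We first recover the Hopcroft--Kerr bound for three columns from Proposition~\ref{prop:cost}. We then list the $69$ products for fourteen columns.

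\subsection*{Three columns}
Let $V=\K^3$, with standard basis $e_1,e_2,e_3$. Take the three blocks whose points and whose vectors are both given by
\[
  (e_1,\ e_2,\ -e_1-e_2),\qquad(e_1,\ -e_1-e_3,\ e_3),\qquad(-e_2-e_3,\ e_2,\ e_3).
\]
There are six sites, each with $\dim H_s=1$, so the cost is $3+12=15$. An element of the obstruction space sends each $e_i$ to a common multiple of two independent linear forms, so it is zero. Hence $R(3)\le15$. Here $L=\nu/2$ in the notation of Remark~\ref{rem:count}.

\subsection*{Fourteen columns}
We use the notation of the proof of Theorem~\ref{thm:main}. Given $Y\colon V/V'\to\K^2$, let $A_{ij},B_{ij},C_{ij}\in\K^2$ be its values on the three vectors of the block $t_{ij}\otimes d_1$. Define $A'_{ij},B'_{ij},C'_{ij}$ in the same way from $t_{ij}\otimes d_2$. With indices modulo $3$, the relations \eqref{eq:relations} say that
\[
  A_{ij}+B_{ij}+C_{ij}=0,\qquad\sum_jA_{ij}=0,\qquad\sum_iB_{ij}=0,\qquad\sum_{i+j=-k}C_{ij}=0,
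\]
and likewise for the primed arrays. The quotient by $V'$ adds three conditions: the unprimed arrays vanish in position $00$, the primed arrays vanish in position $02$, and the primed and unprimed arrays are negatives of each other in position $20$. By Remark~\ref{rem:count}, the solutions are parametrized by $14$ free vectors in $\K^2$. These are the columns of the second matrix.

For each point $p$ below and each listed vector $v$, we compute
\[
  \alpha_{h+1}(Xp)\,\alpha_{h+2}(v)\qquad\text{and}\qquad\alpha_{h+2}(Xp)\,\alpha_{h+1}(v),
\]
where $h=1$ for the points $a_i$, $h=2$ for the points $b_j$, and $h=3$ for the points $c_k$.
\[
\begin{array}{c|l@{\quad}c|l@{\quad}c|l}
  a_0 & A_{01},A'_{01} & b_0 & B_{10},B'_{10} & c_0 & C_{12},C'_{12},C'_{21}\\[2pt]
  a_1 & A_{10},A_{11},A'_{10},A'_{11} & b_1 & B_{01},B_{11},B'_{01},B'_{11} & c_1 & C_{11},C'_{11}\\[2pt]
  a_2 & A_{20},A_{21},A'_{21} & b_2 & B_{02},B_{12},B'_{12} & c_2 & C_{01},C_{10},C'_{01},C'_{10}
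\end{array}
\]
The table lists $27$ vectors, so this accounts for $54$ products.

For the others, we need scalars such that $\lambda_{ij}a_i+\kappa_{ij}b_j$ represents the third point of $t_{ij}$. One choice of $(\lambda_{ij},\kappa_{ij})$ is
\[
\begin{array}{c|ccc}
      & j=0 & j=1 & j=2\\ \hline
  i=0 & (1,1) & (u-1,1) & (-1,1)\\
  i=1 & (1,1-u) & (1,-1) & (1,u-1)\\
  i=2 & (1,-1) & (1-u,1) & (1,1)
\end{array}
\]
Put $\xi_{ij}=\kappa_{ij}\,\alpha_1(Xb_j)-\lambda_{ij}\,\alpha_2(Xa_i)$. The remaining $8+7=15$ products are
\begin{align*}
  &\xi_{ij}\cdot\bigl(\alpha_1(B_{ij})-\alpha_2(A_{ij})\bigr) && \text{for } ij\neq00,\\
  &\xi_{ij}\cdot\bigl(\alpha_1(B'_{ij})-\alpha_2(A'_{ij})\bigr) && \text{for } ij\notin\{02,20\}.
\end{align*}
By the proof of Theorem~\ref{thm:main}, each of the $42$ entries of the matrix product is a linear combination of these $69$ products.

\end{document}
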